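\documentclass[a4paper, oneside]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[top=2cm, bottom=2cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\psl}{\mathrm{PSL}_2\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}

\title[Totally elliptic representations and maximal triangles]{Totally elliptic representations and triangles of maximal perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Maret says that a surface group representation into $\psl$ under which all simple closed curves are elliptic, and no peripheral curve is trivial, either fixes a point of the hyperbolic plane or is a Deroin--Tholozan representation. We give a short and elementary proof. In place of the classification of bounded mapping class group orbits, it uses the law of cosines in a triangle of maximal perimeter.
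\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $\Sigma$ be a connected oriented surface of genus $g\geq 0$ with $n\geq 0$ punctures. A representation $\rho\colon\pi_1\Sigma\to\psl$ is an action of $\pi_1\Sigma$ on the hyperbolic plane $\HH$. We call an element of $\psl$ \emph{elliptic} when it fixes a point of $\HH$, and \emph{regular elliptic} when, in addition, it is not the identity.

\begin{defn}
The representation $\rho$ is \emph{totally elliptic} if all simple closed curves, peripheral ones included, have elliptic image. It is \emph{reduced} if its kernel contains no peripheral curve, and \emph{orthogonal} if its image lies in a compact subgroup, that is, fixes a point of $\HH$.
\end{defn}

Orthogonal representations are totally elliptic. On punctured spheres, Benedetto--Goldman~\cite{BG} (for $n=4$) and Deroin--Tholozan~\cite{DT} found further examples, which fill compact components of relative character varieties. These are the \emph{DT representations} (Definition~\ref{def:DT}). Maret proved that the list is then complete.

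\begin{thmx}[{\cite[Theorem~A]{maret}}]\label{thm:main}
Let $\rho\colon\pi_1\Sigma\to\psl$ be reduced, totally elliptic, and not orthogonal. Then $g=0$, $n\geq 3$, and $\rho$ is a DT representation.
\end{thmx}

This note gives a new proof of Theorem~\ref{thm:main}. All the difficulty lies in genus zero, where the idea is as follows. Three consecutive peripheral generators act as rotations, whose centres span a triangle. A half-twist on $\Sigma$ turns one vertex of this triangle around another, and so changes only one side length. Total ellipticity keeps the perimeter bounded. When the perimeter is maximal, no half-twist lengthens a side, which says that each angle of the triangle is at least half of the corresponding rotation angle. Our three rotations are therefore dominated by the rotations through twice the angles of a triangle, whose product is exactly one full turn (Proposition~\ref{prop:key}). The theorem follows from this inequality by merging two punctures at a time.

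\subsection{Applications}
In~\cite{maret}, Theorem~\ref{thm:main} is used to characterize DT representations by total ellipticity and, through a short argument with traces, to classify irreducible totally elliptic representations into $\mathrm{PSL}_2\mathbb{C}$. We have nothing to change in those deductions, which can now be based on the proof below.

\subsection{Earlier work}
The only previous proof of Theorem~\ref{thm:main} that we know of is Maret's. For $n=4$, it starts from the boundedness of the mapping class group orbit of $[\rho]$, obtained from~\cite{DT, GK}. It then invokes the classification of finite orbits by Lisovyy--Tykhyy~\cite{LT}, the description of infinite bounded orbits by Cantat--Loray~\cite{CL}, and Mondello's list of compact components~\cite{mondello}. For $n\geq 5$, it relies on triangle chains~\cite{action-angle} and on an algorithm from~\cite{FeM} that removes degenerate triangles. Simple closed curves in the kernel of $\rho$ are treated separately. We keep the boundedness of the orbit as a starting point, but need none of these results and no separate treatment of the kernel. Our tools are plane hyperbolic geometry, basic surface topology, and Poincar\'e's translation number.

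Several of the ideas below are borrowed. In positive genus, we follow Maret's commutator argument. Looking at a triple that is extremal under elementary moves goes back to Markoff's descent; our maximal triangle is analogous to a \emph{source} in the work of Bowditch~\cite{bowditch} and Maloni--Palesi--Tan~\cite{MPT}. For rotations of angle $\pi$, the same moves on triangles are used by Felikson--Tumarkin~\cite{FT} to realize quiver mutations. Estimating an Euler class by comparing lifts of circle maps and cutting the surface is the classical Milnor--Wood method, which Deroin--Tholozan also use~\cite{DT}. What we believe to be new is the perimeter argument of Proposition~\ref{prop:key} and the reduction of Theorem~\ref{thm:main} to that single statement.

\section{Totally elliptic representations into $\psl$}

\subsection{Overview}
Section~\ref{sec:positive} contains one trace computation and disposes of surfaces of positive genus. In Section~\ref{sec:zero}, we define DT representations, prove the key inequality for three generators, and conclude by induction on $n$.

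\subsection{Positive genus}\label{sec:positive}
A regular elliptic element is an anticlockwise rotation, determined by its \emph{centre} in $\HH$ and its \emph{angle} in $(0,2\pi)$.

\begin{lem}\label{lem:distance}
Let $A$ and $B$ be regular elliptic, with angles $\alpha$ and $\beta$ and with centres at distance $d$. If $AB$ is elliptic, then
\[
\cosh d\leq \frac{1+\cos\frac\alpha2\cos\frac\beta2}{\sin\frac\alpha2\sin\frac\beta2}.
\]
In particular, $d=0$ if moreover $\alpha+\beta=2\pi$.
\end{lem}
\begin{proof}
Place the centres at $i$ and $e^d i$ in the upper half-plane, so that
\[
A=\pm\begin{pmatrix}\cos\frac\alpha2&\sin\frac\alpha2\\[2pt] -\sin\frac\alpha2&\cos\frac\alpha2\end{pmatrix},\qquad
B=\pm\begin{pmatrix}\cos\frac\beta2&e^{d}\sin\frac\beta2\\[2pt] -e^{-d}\sin\frac\beta2&\cos\frac\beta2\end{pmatrix}.
\]
Half the trace of the product of these matrices is $\cos\frac\alpha2\cos\frac\beta2-\sin\frac\alpha2\sin\frac\beta2\cosh d$. It is at least $-1$ when $AB$ is elliptic.
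\end{proof}

\begin{lem}\label{lem:generators}
If $a$ is a non-separating simple loop at the basepoint, then $\pi_1\Sigma$ is generated by $a$ and by simple loops that meet $a$ only at the basepoint and cross it there.
\end{lem}
\begin{proof}
By the change of coordinates principle~\cite[Section~1.3]{primer}, $a$ is the first loop of a standard generating system $a,b,\ldots$ of simple loops that are disjoint away from the basepoint. The loop $b$ crosses $a$. If $x$ is any other loop of the system, the ends of these three loops appear around the basepoint in the cyclic order $a,b,a,b,x,x$. Join the adjacent ends of $b$ and $x$, and push the junction off the basepoint. The result is a simple loop crossing $a$ once. It is a product of $b$ and $x^{\pm1}$, so it can replace $x$ as a generator.
\end{proof}

\begin{prop}\label{prop:positive}
When $g\geq 1$, every totally elliptic $\rho\colon\pi_1\Sigma\to\psl$ is orthogonal.
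\end{prop}
\begin{proof}
The generators in Lemma~\ref{lem:generators} are non-separating, since each crosses another loop exactly once. So, unless $\rho$ is trivial, there is a non-separating simple loop $a$ such that $A=\rho(a)$ is regular elliptic. Let $P$ be its centre. Let $y$ be a simple loop crossing $a$ as in Lemma~\ref{lem:generators}, and put $Y=\rho(y)$. The commutator $[a,y]$ is freely homotopic to the boundary of a regular neighbourhood of $a\cup y$. It is thus trivial or a simple closed curve, and $A\cdot YA^{-1}Y^{-1}$ is elliptic. The two factors have centres $P$ and $YP$, and their angles add up to $2\pi$. Hence $YP=P$ by Lemma~\ref{lem:distance}. By Lemma~\ref{lem:generators}, the whole image of $\rho$ fixes $P$.
\end{proof}

\subsection{Genus zero}\label{sec:zero}
If $g=0$ and $n\leq 2$, then $\pi_1\Sigma$ is trivial or generated by one peripheral loop, and totally elliptic representations are orthogonal. From now on, $g=0$ and $n\geq 3$. We fix standard peripheral generators $c_1,\ldots,c_n$ with $c_1\cdots c_n=1$. For $1\leq k<n$, the product $c_1\cdots c_k$ represents a simple closed curve.

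Identify the boundary of the disc model of $\HH$ with $\R/2\pi\Z$. The lifts to $\R$ of the elements of $\psl$ form its universal covering group $\wt G$. The lifts of the identity are the powers of the central element $z\colon x\mapsto x+2\pi$. We write $f\leq f'$, respectively $f<f'$, when the inequality holds at every point of $\R$. Since the elements of $\wt G$ are increasing maps, such inequalities can be multiplied. The translation number $\tau(f)=\lim_{k\to\infty} f^k(0)/k$ is non-decreasing in $f$, continuous, and invariant under conjugation (see~\cite[Section~5]{ghys}).

For $P\in\HH$, let $(R_P^t)_{t\in\R}$ be the one-parameter subgroup of $\wt G$ that lifts the anticlockwise rotations by $t$ around $P$. The map $R_P^t$ is conjugate in $\wt G$ to $x\mapsto x+t$. Therefore,
\begin{equation}\label{eq:R}
R_P^{2\pi}=z,\qquad \tau(R_P^t)=t,\qquad R_P^s<R_P^t\quad\text{for } s<t.
\end{equation}
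Every lift of an elliptic element is of the form $R_P^t$. If $A$ is regular elliptic with centre $P$ and angle $\alpha$, we set $\wt A=R_P^\alpha$. This is the only lift of $A$ with $\id<\wt A<z$. The assignment $A\mapsto\wt A$ is continuous and commutes with conjugation.

Suppose that each $A_i=\rho(c_i)$ is regular elliptic, as is the case when $\rho$ is reduced and totally elliptic. Denote its centre by $P_i$ and its angle by $\alpha_i$, and put $|\alpha|=\alpha_1+\cdots+\alpha_n$. The \emph{relative Euler class} of $\rho$ is the integer $e$ such that
\[
\wt A_1\cdots\wt A_n=z^e.
\]
It is unchanged by cyclic permutations of the generators.

\begin{defn}\label{def:DT}
Such a $\rho$ is a \emph{DT representation} if
\[
e=1\ \text{ and }\ |\alpha|<2\pi,\qquad\text{or}\qquad e=n-1\ \text{ and }\ |\alpha|>2\pi(n-1).
\]
\end{defn}

The \emph{mirror image} of $\rho$ is its conjugate by a reflection of $\HH$. It has angles $2\pi-\alpha_i$ and Euler class $n-e$, so passing to the mirror image exchanges the two cases. The second case is the original definition of Deroin--Tholozan, who show that for fixed angles these representations form a compact component $\mathbb{CP}^{n-3}$ of the relative character variety~\cite{DT}. Since the Toledo number of $\rho$ equals $e-|\alpha|/2\pi$ by~\cite[Theorem~12]{BIW}, Definition~\ref{def:DT} agrees with the one in~\cite[Section~2.3]{maret}. These two results only serve to match the terminology and play no role in the proof.

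We will compare $\rho$ with the following classical relation.

\begin{lem}\label{lem:triangle}
If $(Q_1,Q_2,Q_3)$ is a non-degenerate anticlockwise triangle in $\HH$ with interior angles $\varphi_1,\varphi_2,\varphi_3$, then
$R_{Q_1}^{2\varphi_1}R_{Q_2}^{2\varphi_2}R_{Q_3}^{2\varphi_3}=z$.
\end{lem}
\begin{proof}
Let $s_i$ be the reflection in the side opposite to $Q_i$. The three factors are lifts of $s_2s_3$, $s_3s_1$, and $s_1s_2$, so their product is a power of $z$. By continuity, this power stays constant while we shrink the triangle to the origin $o$ of the Klein model by Euclidean homotheties. The angles tend to those of a Euclidean triangle, so the product tends to $R_o^{2\pi}=z$.
\end{proof}

\subsubsection{The key inequality}

\begin{prop}\label{prop:key}
Let $\rho$ be reduced and totally elliptic, and assume that $P_1,P_2,P_3$ are not all equal. Then, after replacing $\rho$ by its mirror image if necessary,
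\[
\alpha_1+\alpha_2+\alpha_3<2\pi\qquad\text{and}\qquad \wt A_1\wt A_2\wt A_3\leq z.
\]
\end{prop}
\begin{proof}
We work in the space $(\HH\times(0,2\pi))^3$ of triples $B=(B_1,B_2,B_3)$ of regular elliptic elements. We write $Q_i$ and $\beta_i$ for the centre and the angle of $B_i$, with indices modulo $3$. The \emph{perimeter} of $B$ is $d(Q_1,Q_2)+d(Q_2,Q_3)+d(Q_3,Q_1)$.

\smallskip\noindent\emph{Step 1: a triple of maximal perimeter.}
Let $X$ be the set of triples obtained from $(A_1,A_2,A_3)$ by repeatedly applying simultaneous conjugations in $\psl$ and the Hurwitz moves
\[
\sigma_1(B)=(B_1B_2B_1^{-1},\,B_1,\,B_3),\qquad \sigma_2(B)=(B_1,\,B_2B_3B_2^{-1},\,B_2).
\]
Since $\sigma_2(\sigma_1(B))$ is conjugate to $(B_2,B_3,B_1)$, the set $X$ is also stable under cyclic permutations. All these operations are continuous. They permute the angles and preserve the conjugacy class of $\wt B_1\wt B_2\wt B_3$. Hence the closure $\overline X$ is stable under them too, and every $B\in\overline X$ satisfies
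\begin{equation}\label{eq:invariants}
(\beta_1,\beta_2,\beta_3)\text{ is a permutation of }(\alpha_1,\alpha_2,\alpha_3),\qquad
\tau(\wt B_1\wt B_2\wt B_3)=\tau(\wt A_1\wt A_2\wt A_3).
\end{equation}

The move $\sigma_i$ is induced by a homeomorphism of $\Sigma$, namely a half-twist exchanging the punctures $i$ and $i+1$. So every $B\in X$ is the image of $(c_1,c_2,c_3)$ under some totally elliptic representation, and $B_1B_2$ is elliptic. By Lemma~\ref{lem:distance}, $d(Q_1,Q_2)$ is bounded on $X$, and by cyclic symmetry so is the perimeter. The triples of $\overline X$ with a prescribed centre $Q_1$ thus form a compact set, into which every triple of $\overline X$ can be conjugated. We may therefore fix $B\in\overline X$ of maximal perimeter. This perimeter is positive, because that of $(A_1,A_2,A_3)$ is.

\smallskip\noindent\emph{Step 2: the angles of its triangle.}
The centres of $\sigma_1(B)$ are $B_1Q_2$, $Q_1$, and $Q_3$. As $B_1$ fixes $Q_1$, the only effect of $\sigma_1$ on the perimeter is to replace $d(Q_2,Q_3)$ by $d(B_1Q_2,Q_3)$; see Figure~\ref{fig:move}. Maximality, applied to $B$ and to its cyclic permutations, gives
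\begin{equation}\label{eq:max}
d(B_iQ_{i+1},Q_{i-1})\leq d(Q_{i+1},Q_{i-1})\qquad\text{for } i=1,2,3.
\end{equation}
The three centres are distinct: if $Q_{i+1}=Q_{i-1}$, then $B_i$ fixes this point by~\eqref{eq:max}, and the perimeter vanishes.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\coordinate (A) at (0,0);
\coordinate (B) at (0:2.8);
\coordinate (C) at (27:3.7);
\coordinate (D) at (105:2.8);
\draw[thick] (A)--(B)--(C)--cycle;
\draw[dashed] (A)--(D)--(C);
\draw[->] (0:.55) arc (0:105:.55);
\draw (0:1.25) arc (0:27:1.25);
\node at (66:.85) {\small $\beta_1$};
\node at (13:1.58) {\small $\varphi_1$};
\fill (A) circle (.05) node[below left] {$Q_1$};
\fill (B) circle (.05) node[below right] {$Q_2$};
\fill (C) circle (.05) node[right] {$Q_3$};
\fill (D) circle (.05) node[left] {$B_1Q_2$};
\end{tikzpicture}
\caption{If $\beta_1>2\varphi_1$, the move $\sigma_1$ increases the perimeter.}\label{fig:move}
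\end{figure}

Replacing $\rho$, and with it $X$ and $B$, by the mirror image if necessary, we may assume that the triangle $(Q_1,Q_2,Q_3)$ is anticlockwise or contained in a geodesic. Let $\varphi_i\in[0,\pi]$ be its angle at $Q_i$. Seen from $Q_i$, the anticlockwise angle from $Q_{i+1}$ to $Q_{i-1}$ is $\varphi_i$, and the one from $B_iQ_{i+1}$ to $Q_{i-1}$ is $\varphi_i-\beta_i$. By the hyperbolic law of cosines, \eqref{eq:max} reads
\[
0\leq\cos(\varphi_i-\beta_i)-\cos\varphi_i=2\sin(\beta_i/2)\,\sin(\varphi_i-\beta_i/2).
\]
Since $\sin(\beta_i/2)>0$ and $\varphi_i-\beta_i/2\in(-\pi,\pi)$, we obtain
\begin{equation}\label{eq:angles}
\beta_i\leq 2\varphi_i\qquad\text{for } i=1,2,3.
\end{equation}

\smallskip\noindent\emph{Step 3: comparison.}
By~\eqref{eq:angles}, no $\varphi_i$ is zero. The triangle is thus non-degenerate, and
\[
\alpha_1+\alpha_2+\alpha_3=\beta_1+\beta_2+\beta_3\leq 2(\varphi_1+\varphi_2+\varphi_3)<2\pi.
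\]
Moreover, \eqref{eq:R}, \eqref{eq:angles}, and Lemma~\ref{lem:triangle} give
\[
\wt B_1\wt B_2\wt B_3\leq R_{Q_1}^{2\varphi_1}R_{Q_2}^{2\varphi_2}R_{Q_3}^{2\varphi_3}=z,
\]
whence $\tau(\wt A_1\wt A_2\wt A_3)\leq 2\pi$ by~\eqref{eq:invariants}. Finally, $c_1c_2c_3$ is trivial or represents a simple closed curve, so $A_1A_2A_3$ is elliptic and $\wt A_1\wt A_2\wt A_3=R_P^t$ for some $P$ and $t$. We have just shown that $t\leq 2\pi$, which means that $R_P^t\leq z$.
\end{proof}

We now prove by induction on $n\geq 3$ that a reduced, totally elliptic, non-orthogonal $\rho$ is a DT representation. Both the hypotheses and the conclusion are invariant under taking mirror images. Note that non-orthogonal means that $P_1,\ldots,P_n$ are not all equal.

\subsubsection{The case $n=3$}\label{sec:n=3}
Up to a mirror image, Proposition~\ref{prop:key} gives $|\alpha|<2\pi$ and $\id<z^e\leq z$. So $e=1$, and $\rho$ is a DT representation.

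\subsubsection{The case $n\geq 4$}
We first permute the generators cyclically so that
\begin{equation}\label{eq:labels}
P_1,P_2,P_3\text{ are not all equal,}\qquad\text{and}\qquad P_3,\ldots,P_n\text{ are not all equal.}
\end{equation}
To achieve this, start with a labelling for which $P_2\neq P_3$. If~\eqref{eq:labels} fails, then $P_3=\cdots=P_n$. In that case $P_n\neq P_1$, since otherwise $A_2=(A_3\cdots A_nA_1)^{-1}$ would fix $P_3$. The generators $(c_2,\ldots,c_n,c_1)$ then satisfy~\eqref{eq:labels}.

By Proposition~\ref{prop:key}, we may assume that $\wt A_1\wt A_2\wt A_3\leq z$. Because $n\geq 4$, this implies
\begin{equation}\label{eq:euler}
z^e=(\wt A_1\wt A_2\wt A_3)\,\wt A_4\cdots\wt A_n<z^{n-2}.
\end{equation}
It also implies $\id<\wt A_1\wt A_2<z$. The elliptic element $C=A_1A_2$ is therefore regular, with $\wt C=\wt A_1\wt A_2$. Let $\gamma$ be its angle.

Cut $\Sigma$ along the simple closed curve $c_1c_2$. One piece is a sphere with $n-1$ punctures and generators $c_1c_2,c_3,\ldots,c_n$. The restriction of $\rho$ to it is reduced and totally elliptic, and it is non-orthogonal by~\eqref{eq:labels}. By induction, it is a DT representation. Its Euler class is again $e$, because $\wt C=\wt A_1\wt A_2$, and $e\neq n-2$ by~\eqref{eq:euler}. It thus falls under the first case of Definition~\ref{def:DT}:
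\[
e=1\qquad\text{and}\qquad \gamma+\alpha_3+\cdots+\alpha_n<2\pi.
\]

It remains to see that $\alpha_1+\alpha_2\leq\gamma$. If $P_1=P_2$, then $\wt C=\wt A_1\wt A_2$ gives equality. If $P_1\neq P_2$, we apply Section~\ref{sec:n=3} to the other piece, whose generators are mapped to $A_1,A_2,C^{-1}$. Its Euler class is $1$, since $\wt{C^{-1}}=\wt C^{-1}z$. Hence $\alpha_1+\alpha_2+(2\pi-\gamma)<2\pi$, as required.

We conclude that $e=1$ and $|\alpha|<2\pi$, so $\rho$ is a DT representation. Together with Proposition~\ref{prop:positive}, this proves Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{MPT15}

\bibitem[BG99]{BG}
R.~L. Benedetto and W.~M. Goldman, \emph{The topology of the relative character varieties of a quadruply-punctured sphere}, Experiment. Math. \textbf{8} (1999), 85--103.

\bibitem[BIW10]{BIW}
M.~Burger, A.~Iozzi, and A.~Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. (2) \textbf{172} (2010), 517--566.

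\bibitem[Bow98]{bowditch}
B.~H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. (3) \textbf{77} (1998), 697--736.

\bibitem[CL09]{CL}
S.~Cantat and F.~Loray, \emph{Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier \textbf{59} (2009), 2927--2978. See also arXiv:0711.1579.

\bibitem[DT19]{DT}
B.~Deroin and N.~Tholozan, \emph{Supra-maximal representations from fundamental groups of punctured spheres to $\mathrm{PSL}(2,\mathbb{R})$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019), 1305--1329.

\bibitem[FM12]{primer}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FM23]{FeM}
A.~Fenyes and A.~Maret, \emph{The geometry of Deroin--Tholozan representations}, arXiv:2312.09199.

\bibitem[FT16]{FT}
A.~Felikson and P.~Tumarkin, \emph{Geometry of mutation classes of rank $3$ quivers}, arXiv:1609.08828.

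\bibitem[Ghy01]{ghys}
\'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem[GK17]{GK}
F.~Gu\'eritaud and F.~Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. \textbf{21} (2017), 693--840.

\bibitem[LT14]{LT}
O.~Lisovyy and Y.~Tykhyy, \emph{Algebraic solutions of the sixth Painlev\'e equation}, J. Geom. Phys. \textbf{85} (2014), 124--163.

\bibitem[Mar21]{action-angle}
A.~Maret, \emph{Action-angle coordinates for surface group representations in genus zero}, arXiv:2110.13896.

\bibitem[Mar24]{maret}
A.~Maret, \emph{Totally elliptic surface group representations}, arXiv:2411.19748.

\bibitem[Mon16]{mondello}
G.~Mondello, \emph{Topology of representation spaces of surface groups in $\mathrm{PSL}_2(\mathbb{R})$ with assigned boundary monodromy and nonzero Euler number}, Pure Appl. Math. Q. \textbf{12} (2016), 399--462.

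\bibitem[MPT15]{MPT}
S.~Maloni, F.~Palesi, and S.~P. Tan, \emph{On the character variety of the four-holed sphere}, Groups Geom. Dyn. \textbf{9} (2015), 737--782.

\end{thebibliography}

\end{document}
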